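\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hM}{\widehat{\cM}}
\newcommand{\hCH}{\widehat{CH}}
\newcommand{\db}{\bar\partial}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\SH}{\mathrm{SH}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\amap}{a}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
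\newtheorem{lema}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}

\title{Higher arithmetic Chow rings of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a ring of higher arithmetic Chow groups, with integer coefficients, to every separated scheme of finite type over an arithmetic field or Dedekind ring. The scheme need not be regular, flat or quasi-projective. The ring is commutative, associative and contravariant, fits into the regulator exact sequence, and satisfies descent for abstract blow-ups. Over a field it is covariant for all proper flat morphisms, and flatness cannot be dropped. For a smooth quasi-projective variety it contains the ring of Burgos Gil and Feliu and coincides with it in positive degrees.
\end{abstract}

\maketitle

\section*{Introduction}

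Let $X$ be a smooth quasi-projective variety over an arithmetic field. In \cite{BF}, Burgos Gil and Feliu constructed groups, which we denote by $\hCH^p(X,n)_{\log}$, extending to higher degrees the arithmetic Chow groups of \cite{GS,B97}. They are obtained by gluing Bloch's cycle complex to the Deligne complex of forms with logarithmic singularities at infinity. The main theorem of \cite{BF} says that they form a commutative and associative ring. This ring is contravariant, and it is related to the higher Chow groups by a long exact sequence involving the Beilinson regulator. For projective $X$ the groups are those of Goncharov \cite{Go,BFT}.

Smoothness enters at every step of the construction, beginning with the choice of the differential forms. Two questions arise, the second of which is postponed in \cite{BF}.
\begin{enumerate}[(1)]
\item Does such a ring exist for an arbitrary scheme of finite type?
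\item For which proper morphisms is it covariant?
\end{enumerate}

There are partial answers. Holmstrom and Scholbach \cite{HS} define Arakelov motivic cohomology, with rational coefficients, for schemes over an arithmetic ring, and it is covariant for projective local complete intersection morphisms \cite{HS,Na}. In degree zero, however, it only recovers the classes of curvature zero \cite{Sc}, so it misses the unit and the Chern classes of most hermitian line bundles. Burgos Gil and Goswami \cite{BG} construct a higher arithmetic Chow ring for smooth projective varieties, with direct images for smooth morphisms. In degree zero, currents give direct images for all projective morphisms, at the price of restricting products and inverse images \cite{BFL}. The homological groups of non-regular schemes in \cite{BKK} require a smooth generic fibre.

In this paper we answer the first question, and we answer the second over a field. Let $A$ be an arithmetic ring which is a field or a Dedekind domain. For a separated $A$-scheme $X$ of finite type, put $CH^p(X,n)=H^{2p-n}(X,\Z(p))$, the $\A^1$-invariant motivic cohomology \cite{Sp,BEM}. For smooth $X$ these are the higher Chow groups. We define groups $\hCH^p(X,n)$ for all such $X$, and prove the following.
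\begin{itemize}
\item {\bf Theorem \ref{product}} (\emph{Product and pull-back}): $\bigoplus_{p,n\ge0}\hCH^p(X,n)$ is an associative ring with unit, graded commutative with respect to $n$, and contravariant for all morphisms.
\item {\bf Proposition \ref{sequence}} (\emph{Regulator}): There is a long exact sequence
\begin{multline*}
\cdots\to\hCH^p(X,n)\xrightarrow{\zeta}CH^p(X,n)\xrightarrow{\rho}H^{2p-n}_{\cD}(X,\R(p))\xrightarrow{\amap}\hCH^p(X,n-1)\to\cdots\\
\cdots\to CH^p(X,1)\xrightarrow{\rho}\cD^{2p-1}(X,p)/\operatorname{im}d_{\cD}\xrightarrow{\amap}\hCH^p(X,0)\xrightarrow{\zeta}CH^p(X,0)\to0 .
\end{multline*}
\item {\bf Proposition \ref{descent}} (\emph{Descent}): Every abstract blow-up gives a Mayer--Vietoris sequence, down to degree zero. If a finite group $G$ acts on a quasi-projective scheme $X$, then $\hCH^*(X/G,*)_\Q=\hCH^*(X,*)_\Q^G$.
\item {\bf Theorem \ref{agreement}} (\emph{Agreement}): If $X$ is smooth and quasi-projective over a field, there is a natural injective ring morphism $\hCH^*(X,*)_{\log}\to\hCH^*(X,*)$, which is bijective in degrees $n\ge1$.
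\item {\bf Theorem \ref{push}} (\emph{Direct image}): Over a field, every proper flat morphism $f:X\to Y$ of relative dimension $d$ induces maps $f_*:\hCH^p(X,n)\to\hCH^{p-d}(Y,n)$, $n\ge0$. They are functorial and satisfy base change and the projection formula. Over a Dedekind ring there are such maps for projective local complete intersection morphisms with flat generic fibre.
\item {\bf Proposition \ref{sharp}} (\emph{Sharpness}): A proper surjective morphism of smooth varieties has a direct image in degree zero only if it is flat. Moreover, the degree zero group of \cite{BF} must be enlarged, because it is not covariant even for finite \'etale morphisms.
\end{itemize}
We do not treat flat morphisms over a Dedekind ring that are not local complete intersections. What is missing there is a motivic fundamental class at the finite places.

The main tool is a Dolbeault algebra $\cA(X)$, defined for every complex scheme $X$. It computes Deligne--Beilinson cohomology, and it is stable under all inverse images and under integration along proper flat morphisms. Its elements are, after blowing up, fibre integrals of logarithmic forms over relative cycles. The complex $\cD^*(X,p)$ above is its Deligne complex. The groups $\hCH^p(X,n)$ are the homotopy groups of the fibre product of motivic cohomology and closed $(p,p)$-forms over Deligne--Beilinson cohomology.

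Several ideas are borrowed. Enlarging an algebra of forms by fibre integrals is the principle of the PA forms of Kontsevich and Soibelman \cite{HLTV}. Extending forms to singular varieties by proper descent is the method of \cite{HJ}. Lemma \ref{residue} is a variant of the residue formula of \cite{Go}. The smoothing kernel of \S\ref{cohomology} is a Green form in the style of \cite{GS}, placed on the logarithmic product of \cite{KS}. The regulator is treated as a map of ring spectra in \cite{HS,BNT}, and fibre products of ring spectra are used in differential $K$-theory in \cite{BT}. The characterization of a trace by a vanishing theorem goes back to SGA~4 and appears in the motivic setting in \cite{Abe}.

Section 1 collects preliminary material. In Section 2 we construct the algebra $\cA$, and in Section 3 the regulator. Section 4 contains the definition of the groups, the product and the comparison with \cite{BF}. Direct images are the subject of Section 5.

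\section{Preliminaries}

\subsection{Notation}\label{notation}
Schemes are separated and of finite type over the base, which is $\C$ in the rest of Section 1 and in Section 2. A variety is an integral scheme, and smooth schemes are treated one component at a time. A \emph{resolution} of a variety is a proper birational morphism from a smooth variety. We use Hironaka's theorems and the flattening theorem \cite{RG} freely.

An \emph{abstract blow-up} consists of a closed subscheme $X'\subset X$ and a proper morphism $\tilde X\to X$ that induces an isomorphism of reduced schemes over $X\setminus X'$. We write $\tilde X'$ for the inverse image of $X'$. A presheaf of complexes or spectra \emph{satisfies descent} if it sends the resulting squares to homotopy cartesian squares. Over a field of characteristic zero, every scheme $X$ has an abstract blow-up with $\tilde X$ smooth and $X',\tilde X'$ of smaller dimension. Therefore a presheaf that satisfies descent and vanishes on smooth schemes is zero.

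\subsection{Tempered forms}
Choose a compactification of $X$ whose boundary is the support of an effective Cartier divisor $D$, and a continuous metric on $\cO(D)$ such that $h_X=-\log\|1_D\|\ge1$. This is a proper function on $X(\C)$. We write $u\ll v$ if $u\le Cv$ for some constant $C$. For a morphism $g:X\to Y$, the Nullstellensatz on the closure of the graph gives $h_Y\circ g\ll h_X$, and also $h_X\ll h_Y\circ g$ if $g$ is proper. In particular the choices are immaterial, and $h_{X\times Y}\ll h_X+h_Y$. A subset of $X(\C)$ is \emph{bounded over $Y$} if $h_X\ll h_Y\circ g$ on it. A closed bounded subset is proper over $Y$.

Let $Y$ be smooth, with a smooth compactification $\bar Y$ whose boundary $D$ has simple normal crossings. A smooth form on $Y$ is \emph{tempered along $D$} if its coefficients in local logarithmic frames, and each of their iterated derivatives along logarithmic vector fields, are bounded by a constant times a power of $h_Y$. These are the log forms of \cite{BKK}. It is proved there that they are stable under inverse images and that those of type $(p,*)$ give a fine resolution of $\Omega^p_{\bar Y}(\log D)$.

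Let $E_{\rm t}(Y)$ be the algebra of forms that are tempered for some $\bar Y$. It contains the algebra $E_{\log}(Y)$ of \cite{B94,B97}, and the $\db$-cohomology of both in bidegree $(p,q)$ is
\begin{equation}\label{hodge}
H^q(\bar Y,\Omega^p(\log D))=\mathrm{Gr}_F^pH^{p+q}(Y,\C).
\end{equation}

\begin{lema}\label{cutoff}
Let $q:U\to\bar Y$ be a morphism from a smooth scheme, and $\gamma$ a smooth form with compact support on $U$. The restriction of $\gamma$ to $q^{-1}(Y)$ is tempered, and its support is bounded over $Y$.
\end{lema}
\begin{proof}
The form extends smoothly to a compactification of $U$. The map $q^{-1}(Y)\to U\times Y$ is a closed immersion, and $h_U$ is bounded on the support.
\end{proof}

\subsection{Relative cycles}\label{relative}
We need the relative cycles of \cite{SV} only over smooth bases, where the following facts are contained in \cite[Chapters 6 and 8]{Fu}.

Let $Y$ be a smooth variety and $N$ a $Y$-scheme. A \emph{relative $d$-cycle} on $N$ is a cycle $Z$ of dimension $\dim Y+d$ such that the fibres of $|Z|\to Y$ have dimension at most $d$. For a morphism $g:T\to Y$ of smooth varieties, the refined pull-back $g^!Z$ is a class of top dimension on $|Z|\times_YT$. It is therefore a relative $d$-cycle, which we denote by $Z_T$. This operation is functorial, and it commutes with proper push-forward and with intersection with Cartier divisors. If $N\to Y$ is flat of relative dimension $d$, then $[N]_T=[N\times_YT]$. For a singular variety $V$ over $Y$ we put $Z_V=Z_{V_{\rm reg}}$.

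If $Z'$ is a relative cycle over a smooth variety $M$ and $Z=\sum m_WW$ is a cycle on an $M$-scheme, put
\[
Z'\circ Z=\Delta_M^!(Z'\times Z)=\sum m_W\overline{Z'_W}.
\]
If $Z$ is a relative cycle over $Y$, so is $Z'\circ Z$, and $(Z'\circ Z)_T=Z'\circ Z_T$ by the commutativity of refined pull-backs.

\subsection{Pointwise forms}
A \emph{generic form} on a variety $V$ is a measurable differential form on $V_{\rm reg}(\C)$, up to equality almost everywhere. A dominant morphism $W\to V$ is generically submersive, so it induces an injective pull-back of generic forms. A generic form $\theta$ on $W$ has a fibre integral $\int_{W/V}\theta$ whenever the integral converges absolutely on almost every fibre. This operation commutes with dominant base change and satisfies the projection formula and Fubini's theorem. We extend it linearly to cycles.

A \emph{pointwise form} on a scheme $X$ is a family $\alpha=(\alpha_V)$ of generic forms on the closed subvarieties $V\subset X$. For any variety $W$ over $X$, let $\alpha_W$ be the pull-back of $\alpha_V$, where $V$ is the closure of the image of $W$. In this way pointwise forms become a presheaf $\cP$ of bigraded algebras with a conjugation. Smooth forms on smooth schemes define pointwise forms by restriction.

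\section{Differential forms and relative cycles}

\subsection{Logarithmic monomials}
Let $z_1,\dots,z_k$ be regular functions on a smooth variety $N$. For $I\subset\{1,\dots,k\}$, let $N_I$ be the common zero set of the $z_j$ with $j\in I$. A \emph{monomial} is a form
\[
\Lambda=\pm\prod_{j\in I_0}\log|z_j|^2\ \bigwedge_{j\in I_1}\frac{dz_j}{z_j}\wedge\bigwedge_{j\in I_2}\frac{d\bar z_j}{\bar z_j},\qquad I_0\sqcup I_1\sqcup I_2=\{1,\dots,k\}.
\]
For $j\in I_1$ we write $\Lambda=\frac{dz_j}{z_j}\wedge\Lambda^{(j)}$, with $\Lambda^{(j)}$ a monomial in the remaining functions. The symbol $\db\Lambda$ means the derivative off the zeros of the $z_j$. It is a sum of monomials.

\begin{lema}\label{residue}
Let $Z\subset N$ be a closed subvariety of dimension $n$ such that $\dim(Z\cap N_I)\le n-|I|$ for all $I$.
\begin{enumerate}[(i)]
\item If $\phi$ is tempered on $N$ and $\Lambda\wedge\phi$ has type $(n,n)$, there is an $m$ such that $\int_{Z\cap\{h_N\le R\}}|\Lambda\wedge\phi|\ll R^m$ for $R\ge1$.
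\item The current $\Lambda\wedge\delta_Z$, defined by integration over $Z$, satisfies
\[
\db(\Lambda\wedge\delta_Z)=\db\Lambda\wedge\delta_Z+2\pi i\sum_{j\in I_1}\Lambda^{(j)}\wedge\delta_{Z\cdot\Div z_j}.
\]
\end{enumerate}
\end{lema}
\begin{proof}
Choose a compactification $\bar N$ for which $\phi$ is tempered. Resolve the closure of $Z$ so that the inverse image $B$ of the boundary, together with the zeros of the $z_j$, is a simple normal crossing divisor. Let $F_a$ be its components outside $B$, and let $I(a)\neq\emptyset$ be the set of $j$ such that $z_j$ vanishes on $F_a$. The image of $F_a$ has dimension at most $n-|I(a)|$.

By a partition of unity on $\bar N$ we may assume that $\phi=\chi\,\eta_1\wedge\bar\eta_2$, with $\chi$ a tempered function and $\eta_1,\eta_2$ local holomorphic logarithmic forms. Then
\[
\Lambda\wedge\phi=\pm\chi\,\ell\,u_1\wedge\bar u_2,\qquad \ell=\prod_{j\in I_0}\log|z_j|^2,\quad u_s=\bigwedge_{j\in I_s}\frac{dz_j}{z_j}\wedge\eta_s ,
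\]
and the $u_s$ are logarithmic forms on the resolution.

We claim that if $u_s$ has degree $n$ and has a pole along $F_a$, then $I(a)\subset I_s$. Near a general point of $F_a$, the form $u_s$ is the product of the $dz_j/z_j$ with $j\in I_s\cap I(a)$ and of the pull-back $u'$ of a holomorphic form on an open subset of $N$. The degree of $u'$ is $n-|I_s\cap I(a)|$. If $I(a)\not\subset I_s$, this exceeds the dimension of the image of $F_a$. Then $u'$ restricts to zero on $F_a$, so the residue of $u_s$ vanishes. This proves the claim.

(i) Since $I_1\cap I_2=\emptyset$, at most one of $u_1,u_2$ has a pole along each $F_a$. Let $w_a$ and $w_b$ be local equations of the $F_a$ and of the components of $B$. Locally, the density of $|\Lambda\wedge\phi|$ is bounded by a constant times
\[
\prod_a|w_a|^{-1}\bigl|\log|w_a|\bigr|^{m'}\prod_b|w_b|^{-2}\bigl|\log|w_b|\bigr|^{m'}
\]
for some $m'$. On $\{h_N\le R\}$ we have $|w_b|\ge e^{-CR}$, and (i) follows.

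(ii) Let $\phi$ be a test form on $N$ such that $\Theta=\Lambda\wedge\phi$ has type $(n,n-1)$. We compute $\db[\Theta]-[\db\Theta]$ on the resolution. Call $F_a$ \emph{polar} if $I(a)\subset I_1$. The form $u_1$ has poles only along polar components, while $\ell$ and $u_2$ are singular only along the others. Thus $\Theta$ is locally a sum of smooth forms multiplied by products of factors in separate variables. These factors are $dw_a/w_a$ if $F_a$ is polar, and $(\log|w_a|)^r$ or $(\log|w_a|)^r\,d\bar w_a/\bar w_a$ otherwise. Among them, only $dw_a/w_a$ has a $\db$-residue, namely $2\pi i\,\delta_{w_a=0}$. Hence $\db[\Theta]-[\db\Theta]$ is the sum over the polar components of the currents
\[
\pm2\pi i\,\chi\,\ell\operatorname{Res}_{F_a}(u_1)\wedge\bar u_2\wedge\delta_{F_a}.
\]
The restriction to $F_a$ of the $(n-1)$-form $u_2$ comes from the image of $F_a$, so it vanishes if $F_a$ is contracted. If $F_a$ is not contracted, then $I(a)=\{j\}$, and the current is $2\pi i\operatorname{ord}_{F_a}(z_j)\,\Lambda^{(j)}\wedge\phi\wedge\delta_{F_a}$. The divisor of $z_j$ on the resolution pushes forward to $Z\cdot\Div z_j$, which gives the formula.
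\end{proof}

\subsection{An algebra of fibre integrals}
\begin{df}
Let $Y$ be a smooth variety. A \emph{datum} over $Y$ consists of a smooth variety $M$, a relative $d$-cycle $Z$ on $M\times Y$, a monomial $\Lambda$ on $M$ and a tempered form $\beta$ on $M$, such that:
\begin{enumerate}[(D1)]
\item for every $I$, the fibres of $|Z|\cap(M_I\times Y)\to Y$ have dimension at most $d-|I|$;
\item the set $|Z|\cap(\operatorname{supp}\beta\times Y)$ is bounded over $Y$.
\end{enumerate}
Its \emph{integral} $\int_{Z/Y}\Lambda\wedge\beta$ is the pointwise form whose value at $V$ is $\int_{Z_V/V}\Lambda\wedge\beta$. We denote by $\cA_0(Y)\subset\cP(Y)$ the span of these integrals.
\end{df}

Both conditions are preserved when $Z$ is replaced by $Z_T$. So the integrals converge, by Lemma \ref{residue}(i) applied on $M\times V_{\rm reg}$, and the pull-back of $\int_{Z/Y}\Lambda\wedge\beta$ to $T$ is $\int_{Z_T/T}\Lambda\wedge\beta$. Thus $\cA_0$ is a subpresheaf of $\cP$, and it is stable under conjugation. Taking for $Z$ the diagonal shows that it contains $E_{\rm t}$. It is a subalgebra because, by Fubini's theorem, the product of two integrals is an integral over $\Delta_Y^!(Z\times Z')$.

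Lemma \ref{residue}(i) and (D2) also show that the generic value $\alpha_Y$ of any $\alpha\in\cA_0(Y)$ is locally integrable. More precisely, for a tempered form $\epsilon$ of complementary type,
\begin{equation}\label{growth}
\int_{\{h_Y\le R\}}|\epsilon\wedge\alpha_Y|\ll R^m\quad\text{for some }m.
\end{equation}

\begin{prop}\label{generic}
An element $\alpha\in\cA_0(Y)$ is determined by $\alpha_Y$. The derivatives of the current $[\alpha_Y]$ make $\cA_0$ a presheaf of Dolbeault algebras, in which
\begin{equation}\label{derivative}
\db\int_{Z/Y}\Lambda\wedge\beta=\int_{Z/Y}\db(\Lambda\wedge\beta)+2\pi i\sum_{j\in I_1}\int_{Z\cdot\Div z_j/Y}\Lambda^{(j)}\wedge\beta .
\end{equation}
\end{prop}
\begin{proof}
Write $\alpha$ as a sum of integrals, and let $\alpha'\in\cA_0(Y)$ be the sum of the corresponding right-hand sides of \eqref{derivative}. Pushing Lemma \ref{residue}(ii) forward to $Y$ gives $\db[\alpha_Y]=[\alpha'_Y]$.

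Suppose that $\alpha_Y=0$, and let $V\subsetneq Y$ be a subvariety. To prove that $\alpha_V=0$, we may shrink $Y$ around the generic point of $V$, and we may replace $V$ by the exceptional divisor of its blow-up. Hence we may assume that $V=\Div t$ is a smooth principal divisor. For each datum, (D1) shows that the functions $t,z_1,\dots,z_k$ on $M\times Y$ satisfy the hypothesis of Lemma \ref{residue}. Moreover $Z\cdot\Div t=Z_V$. Applying the lemma to $\frac{dt}{t}\wedge\Lambda$ and pushing forward, we obtain
\[
\db\Bigl[\frac{dt}{t}\wedge\alpha_Y\Bigr]=2\pi i\,\alpha_V\wedge\delta_V-\Bigl[\frac{dt}{t}\wedge\alpha'_Y\Bigr].
\]
As $\alpha_Y$ and $\alpha'_Y$ vanish, so does $\alpha_V$.

It follows that $\db\alpha:=\alpha'$ is well defined. We define $\partial$ by conjugation. The relations $\partial^2=\db^2=\partial\db+\db\partial=0$ hold because they hold for currents. Refined pull-backs commute with intersection with $\Div z_j$. Therefore \eqref{derivative} gives the compatibility with inverse images and, applied to a product of data, the Leibniz rule.
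\end{proof}

\begin{lema}\label{fubini}
Let $(M,Z,\Lambda,\beta)$ be a datum over $Y$ and let $\alpha\in\cA_0(M)$. Then the pointwise integral $\int_{Z/Y}\Lambda\wedge\beta\wedge\alpha$ converges and belongs to $\cA_0(Y)$. Formula \eqref{derivative} holds with $\beta\wedge\alpha$ in place of $\beta$.
\end{lema}
\begin{proof}
We may assume that $\alpha$ is the integral of a datum $(M',Z',\Lambda',\beta')$ over $M$. The cycle $Z'\circ Z$ on $M'\times M\times Y$, with integrand $\Lambda\wedge\beta\wedge\Lambda'\wedge\beta'$, is a datum over $Y$. Indeed, (D1) follows by adding fibre dimensions, and (D2) from $h_{M'}\ll h_M\ll h_Y$.

If $Z_V=\sum m_WW$, then $(Z'\circ Z)_V=\sum m_W\overline{Z'_W}$. The integrals along $Z'_W\to V$ and $Z'_W\to W$ converge absolutely by Lemma \ref{residue}(i). By Fubini's theorem, the integral of the new datum has the value $\sum m_W\int_{W/V}\Lambda\wedge\beta\wedge\alpha_W$ at $V$, as required. The last assertion is \eqref{derivative} for the new datum.
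\end{proof}

\subsection{The cohomology of $\cA_0$}\label{cohomology}
\begin{theo}\label{dolbeault}
For smooth $Y$, the inclusion $E_{\log}(Y)\subset\cA_0(Y)$ induces an isomorphism in $\db$-cohomology.
\end{theo}
\begin{proof}
By \eqref{hodge} we may replace $E_{\log}$ by $E_{\rm t}$. We may assume that $Y$ is connected of dimension $n\ge1$. Fix a compactification $\bar Y$ with boundary $D=\sum D_j$. We will construct operators $H$ and $S$ on $\cA_0(Y)$, of bidegrees $(0,-1)$ and $(0,0)$, such that:
\begin{enumerate}[(a)]
\item $\db H\alpha+H\db\alpha=\alpha-S\alpha$;
\item $S\alpha$ is tempered along $D$ for every $\alpha$;
\item $H\alpha$ is tempered along $D$ if $\alpha$ is.
\end{enumerate}
This suffices. Surjectivity follows from (a) and (b). If $\alpha=\db\gamma$ is tempered, choose $\bar Y$ so that it is tempered along $D$. Then $\alpha=\db(S\gamma+H\alpha)$, which proves injectivity.

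\emph{The logarithmic product.} Let $L$ be the scheme of pairs $(x,y)\in\bar Y\times\bar Y$ together with isomorphisms $\cO(D_j)_y\cong\cO(D_j)_x$ that match the canonical sections. In terms of local equations $t_j$ of the $D_j$, it is given by $t_j(x)=u_jt_j(y)$ with $u_j$ invertible. The following facts are read off from these equations. The projections $p_1,p_2:L\to\bar Y$ are smooth, and $p_1^{-1}(Y)=p_2^{-1}(Y)=Y\times Y$. The diagonal lifts to a closed subvariety $\Delta\cong\bar Y$ of $L$. The logarithmic cotangent bundle of $L$ is
\begin{equation}\label{split}
p_1^*\Omega^1_{\bar Y}(\log D)\oplus p_2^*\Omega^1_{\bar Y}(\log D).
\end{equation}

\emph{The kernel.} Let $\bar L$ be a smooth compactification of $L$ to which $p_1$ extends. Let $\varpi:\tilde L\to\bar L$ be the blow-up of $\Delta$, with exceptional divisor $F$, and let $N$ be the normal bundle of $\Delta$. Choose a closed $(n-1,n-1)$-form $\eta$ on $\tilde L$ representing the component of that degree of $c(p_1^*N)/(1+[F])$. Its integral along the fibres of $F\to\Delta$ is $1$, and $[F]\cdot[\eta]=\varpi^*[\Delta]$ by the key formula \cite[Proposition 6.7]{Fu}.

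Let $s$ be the canonical section of $\cO(F)$. Choose a hermitian metric on this bundle, and let $c_F$ be its Chern form. If $\omega_0$ is a closed $(n,n)$-form on $\bar L$ representing $[\Delta]$, then $c_F\wedge\eta-\varpi^*\omega_0=\db b$ for a smooth form $b$. Choose a smooth function $\chi$ with compact support in $L$, equal to $1$ near $\Delta$, and put
\[
\kappa=\chi\Bigl(\frac1{2\pi i}\,\partial\log\|s\|^2\wedge\eta+b\Bigr).
\]
Off $F$ we have $\db\kappa=-\varpi^*\omega$, where $\omega$ is a smooth form with compact support on $L$ that equals $\omega_0$ near $\Delta$. Integrating along the fibres of $p_2\varpi$ over $Y$, define
\[
H\alpha=\int\kappa\wedge p_1^*\alpha,\qquad S\alpha=\int\omega\wedge p_1^*\alpha .
\]

\emph{Proof of} (a). By a partition of unity, $\kappa$ is a finite sum of forms $\frac{dz}{z}\wedge\gamma+\gamma'$. Here $z$ is an equation of $F$ on a Zariski open subset of $\varpi^{-1}(L)$, and $\gamma,\gamma'$ are smooth with compact support in that subset. Both $\varpi^{-1}(L)$ and $F$ are smooth over $\bar Y$. By Lemma \ref{cutoff}, these forms and the graph of $p_2\varpi$ give data over $Y$, and the same holds for $\omega$. Lemma \ref{fubini} shows that $H\alpha$ and $S\alpha$ lie in $\cA_0(Y)$ and that
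\[
\db H\alpha=-S\alpha-H\db\alpha+\int_{F/Y}\eta\wedge p_1^*\alpha .
\]
The last term is $\alpha$, because $p_1=p_2$ on $F$.

\emph{Proof of} (b). By \eqref{split}, $\omega$ is a finite sum of terms $\phi\,p_2^*\epsilon'\wedge p_1^*\epsilon$, where $\phi\in C_c^\infty(L)$ and $\epsilon,\epsilon'$ have smooth coefficients in logarithmic frames on $\bar Y$. Such a term contributes
\[
\epsilon'(y)\int_{x\in Y}\phi(x,y)\,\epsilon\wedge\alpha_Y
\]
to the generic value of $S\alpha$. On the support of $\phi$ we have $h_Y(x)\ll h_Y(y)$. So the integral is bounded by a constant times a power of $h_Y(y)$, by \eqref{growth}. By \eqref{split} again, a logarithmic vector field in the variable $y$ extends to a smooth vector field on $L$. The derivatives of the integral are therefore integrals of the same kind.

\emph{Proof of} (c). Near a point of $F$ there are coordinates $(y,z,w)$ in which $p_2\varpi$ is the projection to $y$ and $F=\{z=0\}$. In them, $z\kappa\wedge p_1^*\alpha$ is tempered along the inverse image of $D$. Since $1/z$ is locally integrable, after a partition of unity we can differentiate in $y$ under the integral sign, and the bounds persist. Away from $F$ the same argument applies without the factor $z$.
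\end{proof}

\subsection{Singular schemes}
\begin{df}
For a complex scheme $X$, let $\cA(X)$ be the set of $\alpha\in\cP(X)$ such that every closed subvariety $V\subset X$ has a resolution $\tilde V$ with $\alpha|_{\tilde V}\in\cA_0(\tilde V)$.
\end{df}

Given finitely many rational maps from a variety to schemes proper over $X$, compatible with a morphism to $X$, there is a resolution on which they are all defined. It follows that $\cA$ is a presheaf of subalgebras of $\cP$. Define $(\db\alpha)_V$ to be the generic value of $\db(\alpha|_{\tilde V})$. The same remark and the naturality of $\db$ on $\cA_0$ show that this does not depend on $\tilde V$, and that $(\db\alpha)|_{\tilde V}=\db(\alpha|_{\tilde V})$. Thus $\cA$ is a presheaf of Dolbeault algebras. For a smooth variety $Y$ we have $\cA_0(Y)\subset\cA(Y)$. An element of $\cA(Y)$ is still determined by its generic value, since resolutions are surjective.

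\begin{prop}\label{integration}
Let $f:X\to Y$ be flat of pure relative dimension $d$. Let $\chi$ be a function on $X(\C)$ whose pull-back to every smooth variety is tempered and whose support is bounded over $Y$. For $\alpha\in\cA(X)$, the formula
\[
\Bigl(\int_f\chi\alpha\Bigr)_V=\int_{[X\times_YV]/V}\chi\alpha
\]
defines an element of $\cA(Y)$. In particular, a proper flat morphism gives a map $f_*=(2\pi i)^{-d}\int_f:\cA(X)\to\cA(Y)$. This map is $\cA(Y)$-linear and commutes with $\partial$, $\db$, composition and arbitrary base change.
\end{prop}
\begin{proof}
Write $[X\times_YV]=\sum m_WW$, and choose resolutions $\tilde W$ on which $\alpha$ belongs to $\cA_0$. Choose a resolution $\tilde V$ over which the strict transforms $W'\subset\tilde W\times_V\tilde V$ are flat. Then $(\tilde W,W',1,\chi)$ is a datum over $\tilde V$, because $h_{\tilde W}\ll h_X\ll h_Y\ll h_{\tilde V}$ on the support of $\chi$ in $W'$.

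The proper push-forward of $\sum m_WW'$ is $[X\times_Y\tilde V]$. By \S\ref{relative}, this remains true after pull-back to any smooth variety over $\tilde V$. A component contracted by the push-forward contributes zero to the fibre integral of a form that comes from $X$, and the other components contribute according to their degrees. Hence, as pointwise forms,
\[
\Bigl(\int_f\chi\alpha\Bigr)\Big|_{\tilde V}=\sum m_W\int_{W'/\tilde V}\chi\,\alpha|_{\tilde W}.
\]
Lemma \ref{fubini} now gives the convergence, the membership in $\cA(Y)$ and the commutation with the derivatives. The other properties are those of generic fibre integrals and of the flat pull-back of cycles.
\end{proof}

\begin{theo}\label{forms}
\begin{enumerate}[(i)]
\item Every abstract blow-up gives an exact sequence
\[
0\to\cA(X)\to\cA(\tilde X)\oplus\cA(X')\to\cA(\tilde X')\to0 .
\]
\item For smooth $Y$, the inclusion $E_{\log}(Y)\subset\cA(Y)$ induces an isomorphism in $\db$-cohomology.
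\end{enumerate}
\end{theo}
\begin{proof}
(i) A subvariety of $X$ either lies in $X'$ or is the birational image of its strict transform in $\tilde X$. This gives exactness at the first two terms. It remains to prove that restriction to a closed subscheme is always surjective.

First let $Y$ be smooth of dimension $n$, and let $Y_1\cup\dots\cup Y_r$ be a simple normal crossing divisor. We show that any $\alpha\in\cA(Y_1)$ has an extension to $Y$ that vanishes on each $Y_j$ for which $\alpha$ vanishes on $Y_1\cap Y_j$.

Choose $\bar Y$ so that $D\cup\bigcup\bar Y_j$ has simple normal crossings. Cover $\bar Y_1$ by finitely many Zariski open sets $U\subset\bar Y$ with \'etale coordinates $t_1,\dots,t_n$, such that $U_1=U\cap\bar Y_1$ is defined by $t_1$ and every other component meeting $U$ is defined by one of the other coordinates. Using $t_2,\dots,t_n$ to map to $\A^{n-1}$, let $U'$ be the open subset of $U\times_{\A^{n-1}}U_1$ obtained by removing the complement of the diagonal in $U_1\times_{\A^{n-1}}U_1$. The projection $e:U'\to U$ is \'etale and is an isomorphism over $U_1$. The projection $\pi:U'\to U_1$ is a retraction, and $t_j\circ e=t_j\circ\pi$ for $j\ge2$. In particular $\pi$ maps $e^{-1}(Y)$ to $Y_1$.

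Choose functions $\chi_U\in C_c^\infty(U')$ whose restrictions to the $U_1$ form a partition of unity on $\bar Y_1$. By Lemma \ref{cutoff} and Proposition \ref{integration}, the form $\sum_U\int_e\chi_U\,\pi^*\alpha$ belongs to $\cA(Y)$, and it is the required extension. Subtracting such extensions for $Y_1,\dots,Y_r$ in turn shows that $\cA(Y)\to\cA(\bigcup Y_j)$ is surjective.

An arbitrary closed immersion is a composition of closed immersions $X'\subset X$ for which $(X\setminus X')_{\rm red}$ is smooth. For these there is an abstract blow-up with $\tilde X$ smooth and $\tilde X'$ supported on a simple normal crossing divisor. Given a form on $X'$, we pull it back to $\tilde X'$, extend it to $\tilde X$, and glue.

(ii) By Theorem \ref{dolbeault} it suffices to show that the complex $Q(Y)=\cA^{p,*}(Y)/\cA_0^{p,*}(Y)$ is acyclic. We use induction on $\dim Y$. The cohomology groups of a blow-up $\tilde Y\to Y$ with smooth centre form short exact sequences of mixed Hodge structures. By \eqref{hodge} and Theorem \ref{dolbeault}, $\cA_0^{p,*}$ sends the blow-up square to a homotopy cartesian square. So does $\cA^{p,*}$, by (i). The induction hypothesis then shows that $Q(Y)\to Q(\tilde Y)$ is a quasi-isomorphism. Every resolution of $Y$ is dominated by a sequence of such blow-ups, so every element of $Q(Y)$ is sent to zero by a composition of these quasi-isomorphisms. Hence $Q(Y)$ is acyclic.
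\end{proof}

\section{Motivic spectra and the Beilinson regulator}

From now on $(A,\Sigma,F_\infty)$ is an arithmetic ring \cite{GS} which is a field or a Dedekind domain, and $K$ is its fraction field. For an $A$-scheme or a $K$-scheme $X$, let $X_\Sigma$ be the associated complex scheme. We write $\sigma$ for the involution $\alpha\mapsto\overline{F_\infty^*\alpha}$ of $\cA=\cA(X_\Sigma)$.

\subsection{Deligne complexes}\label{deligne}
Let $\cD^*(X,p)$ be the $\sigma$-invariant part of the Deligne complex of $\cA$, as defined in \cite{B97}. We also use its Thom--Whitney model, shifted by $2p$:
\[
\cT_p(X)=\{\alpha\in\C[t,dt]\otimes\cA\mid\alpha|_{t=0}\in(2\pi i)^p\cA_\R,\ \alpha|_{t=1}\in F^p\cA\}^\sigma[2p],\qquad p\in\Z .
\]
The sum of the $\cT_p$ is a strictly commutative differential graded algebra. Let $\cC_p(X)$ be the group of closed $\sigma$-invariant forms in $\cA^{p,p}\cap(2\pi i)^p\cA_\R$. Regarded as constant paths, these groups form a subalgebra concentrated in degree zero.

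There is a homotopy equivalence $\cT_p\to\cD^*(-,p)[2p]$ which is the identity on $\cC_p$ and is multiplicative up to homotopy; see \cite[\S\S2--3]{B97} and \cite[\S4]{BG}. It is defined for every Dolbeault algebra by formulas that never lower the degree of a form, and so is the homotopy. Since $\cD^{2r-1}(-,r)$ consists of forms of degree $2r-2$, the homotopy vanishes on $\cC_p\otimes\cC_q$.

By Theorem \ref{forms}, $\cT_p$ satisfies descent and computes real Deligne--Beilinson cohomology on smooth schemes. Therefore $\pi_n\cT_p(X)=H^{2p-n}_{\cD}(X,\R(p))$ for every $X$, the right-hand side being defined as usual by a hyperresolution of $X_\Sigma$. For $p\le0$ this is the $\sigma$-invariant Betti cohomology.

\subsection{Prespectra}
We work in $\infty$-categories, so limits are homotopy limits and commutative algebras are $E_\infty$-algebras. Let $P=(\P^1,\infty)$. By a \emph{prespectrum} we mean a lax $P$-spectrum in presheaves of spectra, in the sense of \cite[\S1.3]{AI}. This is a symmetric sequence $(R_p)_{p\ge0}$ which is a module over the free commutative algebra on $P$ placed in degree one.

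A prespectrum is \emph{local} if the $R_p$ are $\A^1$-invariant Nisnevich sheaves and the maps $R_p\to\Omega_PR_{p+1}$ are equivalences. Local prespectra form a symmetric monoidal localization, in which $P$ is invertible and acts by shifting the sequence. We write $R\tw d=R\otimes P^{\otimes d}$. On the category $\Sm_Y$ of smooth $Y$-schemes, this localization is $\SH(Y)$.

An object of $\SH(S)$ generates a local prespectrum on the category $\Sch_S$ of all $S$-schemes, whose restriction to $\Sm_X$ is the inverse image of the object on $X$. This construction is symmetric monoidal, and its values satisfy descent \cite{Ci,Kh}. Let $\cM$ be the commutative algebra on $\Sch_A$ generated by Spitzweck's spectrum $H\Z$ \cite{Sp}. Then $\pi_n\cM_p(X)=CH^p(X,n)$. We have $\cM_0(\Spec A)=\Z$, and motivic cohomology vanishes in negative weights \cite{Sp,BEM}.

We regard $\cC=(\cC_p)_{p\ge0}$ and $\cT=(\cT_p)_{p\ge0}$ as symmetric sequences with trivial actions. The Fubini--Study form
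\[
c=\frac{d\bar z\wedge dz}{(1+|z|^2)^2}\in\cC_1(\P^1)
\]
restricts to zero on the base point. It therefore makes $\cC\to\cT$ a morphism of commutative algebras in prespectra.

\subsection{Definition of the regulator}
\begin{prop}\label{regulator}
The prespectrum $\cT$ is local, and on $\Sch_K$ it is generated by an object $H_{\cD}$ of $\SH(K)$. There is a canonical morphism of commutative algebras $\rho:\cM\to\cT$. On smooth $K$-schemes it preserves cycle classes with supports.
\end{prop}
\begin{proof}
On smooth $K$-schemes, locality amounts to Nisnevich descent, homotopy invariance and the projective bundle formula for Deligne--Beilinson cohomology, for which see \cite{HS}. Each condition says that a total fibre vanishes. Under base change these total fibres form presheaves that satisfy descent, so they vanish on all schemes by \S\ref{notation}. Let $H_{\cD}$ be the restriction of $\cT$ to $\Sm_K$. By \S\ref{notation} again, the natural map from the prespectrum generated by $H_{\cD}$ to $\cT$ is an equivalence on $\Sch_K$.

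The spectrum $H_{\cD}$ is rational, and the transposition of $P\otimes P$ fixes $c\boxtimes c$. Hence $H_{\cD}$ is, in a unique way, an algebra over the plus part of the rational sphere spectrum. By Morel's theorem this plus part is $H\Q$ \cite[Theorem 16.2.13]{CD}. The map $H\Z\to H\Q\to H_{\cD}$, preceded by restriction to the generic fibre, is $\rho$.

The class with supports of a subvariety of codimension $p$ is determined near its generic point. There it is the pull-back of the class of the origin of $\A^p$ along a smooth morphism. In both theories the class of the origin is given by the unit map on $P^{\otimes p}$, and $\rho$ preserves the unit.
\end{proof}

Multiplication by $c$ identifies $\cT\tw d$ with the $\cT$-module $(\cT_{p+d})_{p\ge0}$, for every $d\in\Z$. Accordingly we put $\cC\tw d=(\cC_{p+d})_{p\ge0}$.

\begin{lema}\label{rigid}
The space of endomorphisms of the $\cM$-module $\cM\tw d$ over $\cT\tw d$ is contractible.
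\end{lema}
\begin{proof}
Since $P$ is invertible, this space is the fibre over $1$ of the map $\Omega^\infty\cM_0(\Spec A)\to\Omega^\infty\cT_0(\Spec A)$. That map is the inclusion of discrete sets $\Z\to(\R^\Sigma)^\sigma$.
\end{proof}

\section{Higher arithmetic Chow groups}

\subsection{Definition and exact sequences}
\begin{df}
Put $\hM\tw d=\cM\tw d\times_{\cT\tw d}\cC\tw d$ and $\hM=\hM\tw0$. The \emph{higher arithmetic Chow groups} of an $A$-scheme $X$ are
\[
\hCH^p(X,n)=\pi_n\,\hM\tw p_0(X),\qquad n\ge0 .
\]
\end{df}
They vanish for $p<0$. By Lemma \ref{rigid}, shifting $\hM\tw d$ by $p\ge0$ places gives $\hM\tw{d+p}$ canonically. In particular $\hCH^p(X,n)=\pi_n\hM_p(X)$. The two projections give maps
\[
\zeta:\hCH^p(X,n)\to CH^p(X,n),\qquad\omega:\hCH^p(X,0)\to\cC_p(X).
\]

\begin{prop}\label{sequence}
The regulator sequence displayed in the introduction is exact.
\end{prop}
\begin{proof}
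The spectrum $\hM_p$ is the fibre of $\cM_p\to\cT_p/\cC_p$, and $\cC_p(X)$ is the group of cocycles in $\cD^{2p}(X,p)$. So $\pi_n(\cT_p/\cC_p)(X)$ is $H_{\cD}^{2p-n}(X,\R(p))$ for $n\ge2$, is $\cD^{2p-1}(X,p)/\operatorname{im}d_{\cD}$ for $n=1$, and vanishes for $n=0$.
\end{proof}

\begin{prop}\label{descent}
\begin{enumerate}[(i)]
\item An abstract blow-up gives a long exact sequence
\[
\cdots\to\hCH^p(\tilde X',1)\to\hCH^p(X,0)\to\hCH^p(\tilde X,0)\oplus\hCH^p(X',0)\to\hCH^p(\tilde X',0).
\]
\item If a finite group $G$ acts on a quasi-projective scheme $X$, then $\hCH^p(X/G,n)_\Q=\hCH^p(X,n)_\Q^G$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Both $\cM_p$ and $\cT_p$ satisfy descent. So the total fibre of $\hM_p$ on the square is that of $\cC_p$. By Theorem \ref{forms}(i), its only possible nonzero homotopy group is $\pi_{-2}$.

(ii) It suffices to prove the corresponding statement for $\cM_\Q$ and for $\cA$. For $\cM_\Q$, proper base change reduces it to the case where $X/G$ is the spectrum of a field. There it follows from Galois descent and invariance under radicial extensions \cite[\S14.3]{CD}.

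An invariant element of $\cA(X_\Sigma)$ descends to a pointwise form $\alpha$ on the quotient, by Galois descent at each generic point. Given a subvariety $V$ of the quotient, choose a subvariety of $X_\Sigma$ above it, and flatten it to a finite flat morphism $q:W'\to\tilde V$ over a resolution. Then $\alpha|_{\tilde V}=(\deg q)^{-1}q_*q^*\alpha$ lies in $\cA(\tilde V)$. Hence $\alpha$ lies in $\cA$.
\end{proof}

\subsection{Product structure}
\begin{theo}\label{product}
For every separated $A$-scheme $X$ of finite type,
\[
\hCH^*(X,*)=\bigoplus_{p,n\ge0}\hCH^p(X,n)
\]
is an associative ring with unit, in which $xy=(-1)^{nm}yx$ for $x\in\hCH^p(X,n)$ and $y\in\hCH^q(X,m)$. It is contravariant for all morphisms of $A$-schemes. The maps $\zeta$ and $\omega$ are ring morphisms.
\end{theo}
\begin{proof}
Being a fibre product of commutative algebras, $\hM$ is a commutative algebra in symmetric sequences of presheaves of spectra, and the projections are algebra maps. This gives everything except commutativity, for which it gives $xy=(-1)^{nm}\tau(yx)$ with $\tau\in\mathfrak S_{p+q}$ a block permutation.

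It remains to see that $\mathfrak S_r$ acts trivially on $\pi_n\hM_r(X)$. The action is induced by an action on the shifted diagram $\cM\tw r\to\cT\tw r\leftarrow\cC\tw r$. The latter is strictly trivial on the right-hand arrow and is $\cM$-linear on the left-hand arrow. So it is an action on the module $\cM\tw r$ over $\cT\tw r$, and it is trivial by Lemma \ref{rigid}.
\end{proof}

\subsection{Agreement with the groups of Burgos Gil and Feliu}
\begin{theo}\label{agreement}
Let $A=K$, and let $X$ be smooth and quasi-projective. There is an injective ring morphism $\hCH^*(X,*)_{\log}\to\hCH^*(X,*)$, compatible with pull-backs and with the regulator sequences, which is bijective in degrees $n\ge1$.
\end{theo}
\begin{proof}
Define $\cT^{\log}$ and $\cC^{\log}$ on $\Sm_K$ using $E_{\log}$ in place of $\cA$. By Theorem \ref{forms}(ii), $\cT^{\log}\to\cT$ is an equivalence. The algebra map
\[
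\hM^{\log}:=\cM\times_{\cT}\cC^{\log}\longrightarrow\hM
\]
has cofibre $\cC/\cC^{\log}$, concentrated in degree zero. So it is injective on $\pi_0$ and bijective on $\pi_n$ for $n\ge1$. We must identify the homotopy ring of $\hM^{\log}(X)$ with the ring of \cite{BF}.

\emph{The groups.} Let $\square=\P^1\setminus\{1\}$. For $R=\cM_p$ or $\cT_p$, let $R^\square$ be the normalized realization of the cubical object $\tau_{\ge0}R(X\times\square^\bullet)$. By homotopy invariance $\tau_{\ge0}R(X)\simeq R^\square$. Define $R^\square_{\rm s}$ in the same way, using sections with support in the closed subsets of codimension $p$ that meet the faces properly. By semipurity, each term of this second cubical object is concentrated in degree zero. Taking $\pi_0$ termwise therefore gives equivalences
\[
\cM^\square_{p,\rm s}\xrightarrow{\sim}Z^p(X,*)_0,\qquad \cT^\square_{p,\rm s}\xrightarrow{\sim}\mathcal H^p(X,*)_0 ,
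\]
where the targets are the complexes of cycles and of cohomology classes with supports used in \cite{BF}. By \S\ref{deligne} we may use the Thom--Whitney model in the diagram of \cite[\S4.1]{BF}, without affecting the products. The complex of \cite{BF} is then the limit of
\[
Z^p(X,*)_0\xrightarrow{cl}\mathcal H^p(X,*)_0\xleftarrow{\sim}\cT^\square_{p,\rm s}\to\cT_p^\square\leftarrow\cC_p^{\log}(X).
\]
By Proposition \ref{regulator}, $cl$ is induced by $\rho$. Hence the limit is the first term of
\begin{equation}\label{zigzag}
\cM^\square_{p,\rm s}\times_{\cT_p^\square}\cC_p^{\log}(X)\to\cM^\square_p\times_{\cT_p^\square}\cC_p^{\log}(X)\xleftarrow{\sim}\tau_{\ge0}\cM_p(X)\times_{\tau_{\ge0}\cT_p(X)}\cC_p^{\log}(X).
\end{equation}

Levine proves that the $p$-th stage of the homotopy coniveau tower of a motivic spectrum computes its $p$-effective cover \cite[Theorems 7.1.1 and 9.0.3]{L08}. For $H\Z\tw p$, this stage is Bloch's complex and the cover is an equivalence. Passing from simplices to cubes through the double complex of \cite[Theorem 4.7]{L94}, we see that $\cM^\square_{p,\rm s}\to\cM_p^\square$ is an equivalence. So both arrows in \eqref{zigzag} are equivalences. The last term has the same homotopy groups as $\hM_p^{\log}(X)$ in degrees $n\ge0$.

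\emph{Products and pull-backs.} On the first two terms of the diagram, the external product of \cite[\S5]{BF} is the product of cycles. This is the map induced on $\pi_0$ by the multiplications of $\cM$ and $\cT$. On the remaining terms it is the product of forms, followed on $\cT^\square_{\rm s}$ by the inverse of a Mayer--Vietoris equivalence. The latter composite is the pairing
\[
R_Z(U)\otimes R_W(V)\to R_{Z\times W}(U\times V)
\]
of sections with supports, which is defined naturally for every multiplicative Zariski sheaf $R$. These products are assembled by Beilinson's formula, which represents the canonical map from a tensor product of limits to the limit of the tensor products.

All these pairings are compatible with algebra maps, with truncation and with forgetting supports. So the identifications above respect external products. A pull-back $g^*$ is computed in \cite{BF} by allowing only supports in good position with respect to $g$. With these supports, $g$ induces a map between the diagrams \eqref{zigzag}. Hence pull-backs agree and, taking for $g$ the diagonal, so do internal products.
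\end{proof}

The proof also identifies $\rho$ with the regulator of \cite{BF}, which is the Beilinson regulator by \cite[\S3.2]{BF}.

\section{Direct images}

\subsection{Fundamental classes}
We consider morphisms $f:X\to Y$ of relative dimension $d$ of one of the following types:
\begin{enumerate}[(a)]
\item $A=K$, and $f$ is proper and flat;
\item $f$ is a projective local complete intersection morphism, and $f_K$ is flat.
\end{enumerate}
In both cases, Proposition \ref{integration} gives a $\cT$-linear map $f_*\cT\to\cT\tw{-d}$ on $\Sm_Y$, which restricts to $f_*\cC\to\cC\tw{-d}$. We want to lift it to $\cM$ canonically.

For $g:T\to Y$ and $R=\cM$ or $\cT$, let $B(R,T)$ be the spectrum of $\cM$-linear maps $f_*\cM\to g_*R\tw{-d}$ on $\Sm_Y$. It satisfies descent in $T$. By the projection formula and proper base change in $\SH$,
\[
B(R,T)=\operatorname{map}_{\SH(T)}\bigl(f_{T*}\mathbf 1\tw d,\ R|_{\Sm_T}\bigr),
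\]
where $f_T:X_T\to T$ is the base change of $f$. In particular $B(\cT,T)$ depends only on the generic fibres. The regulator followed by integration is a class $t_f\in\pi_0B(\cT,Y)$. These classes are compatible with base change, because integration is.

\begin{lema}\label{discrete}
Let $A=K$ and $R=\cM$ or $\cT$.
\begin{enumerate}[(i)]
\item We have $\pi_nB(R,T)=0$ for all $n>0$ and all $T$.
\item If $T$ is a smooth variety, $\pi_0B(\cM,T)$ is the group of cycles of dimension $\dim T+d$ on $X_T$, and $\pi_0B(\cT,T)$ is the group of invariant real cycles of that dimension on $(X_T)_\Sigma$.
\item An element of $\pi_0B(R,T)$ is determined by its pull-backs to smooth varieties. The map $\pi_0B(\cM,T)\to\pi_0B(\cT,T)$ is injective, and a class lies in its image if all its pull-backs to smooth varieties do.
\end{enumerate}
\end{lema}
\begin{proof}
Let $T$ be a smooth variety. By purity for $T\to\Spec K$, the spectrum $B(R,T)$ is the Borel--Moore homology of $X_T$ in dimension $e=\dim T+d$, with coefficients in $H\Z$ or $H_{\cD}$. A stratification of $X_T$ by smooth varieties $U$ filters it with graded pieces $R_q(U)$, where $q=\dim U-e\le0$. We have $\pi_nR_q(U)=0$ for $n>2q$, while $\pi_0\cM_0(U)=\Z$ and $\pi_0\cT_0(U)=H^0(U_\Sigma,\R)^\sigma$. This proves the lemma for smooth $T$.

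The general case follows by induction on the dimension, using the abstract blow-ups of \S\ref{notation}. Descent first gives (i). It then shows that $\pi_0B(R,-)$ sends these squares to cartesian squares of groups, which gives (iii).
\end{proof}

\begin{lema}\label{trace}
If $A=K$ and $Y$ is a smooth variety, then $t_f$ is the cycle $[X]$.
\end{lema}
\begin{proof}
All components of $X$ dominate $Y$, so we may replace $Y$ by any variety \'etale over it. Write $[X]=\sum m_WW$. After such a replacement we may assume that each $W$ has a resolution $\tilde W$ which is smooth and projective over $Y$, with geometrically connected fibres. On every smooth $Y$-scheme,
\[
\int_f\alpha=\sum m_W\int_{\tilde W/Y}\alpha|_{\tilde W},
\]
since both sides have the same generic values. Precomposition with restriction to $\tilde W$ is the proper push-forward in Borel--Moore homology. Hence we may assume that $X=\tilde W$.

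Now $t_f=\lambda[X]$ for a locally constant function $\lambda$ on $Y_\Sigma$, and $[X]$ acts as the motivic Gysin map followed by $\rho$. Let $\mathcal L$ be a relatively ample line bundle. Both $t_f$ and $[X]$ send $c_1(\mathcal L)^d$ to its degree on the fibres, which is not zero. Therefore $\lambda=1$.
\end{proof}

In case (a), the two lemmas give a unique class $\theta_f\in\pi_0B(\cM,Y)$ such that
\begin{equation}\label{theta}
\rho\,\theta_f=t_f .
\end{equation}
By uniqueness, these classes are compatible with composition and base change.

In case (b), let $\theta_f$ be the fundamental class of \cite{De}, which is compatible with composition and Tor-independent base change. Its pull-back to a smooth variety $T$ over $Y_K$ is $[X_T]$. Indeed, near its generic points $X_T$ is the fibre over the origin of a flat morphism from a smooth variety to an affine space, and the class is the flat pull-back of the origin. So \eqref{theta} holds in this case too, by the two lemmas.

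\subsection{Covariance}
\begin{theo}\label{push}
Let $f:X\to Y$ be of type {\rm(a)} or {\rm(b)}. There are canonical maps
\[
f_*:\hCH^p(X,n)\to\hCH^{p-d}(Y,n),\qquad n\ge0,
\]
compatible through $\zeta$ with $\theta_f$, and through $\omega$ and $\amap$ with integration along the fibres. They have the following properties.
\begin{enumerate}[(i)]
\item $f_*(f^*y\cdot x)=y\cdot f_*x$.
\item $(f'f)_*=f'_*f_*$ for morphisms of the same type.
\item $g^*f_*=f_{T*}g_X^*$ for every $g:T\to Y$, where $g_X:X_T\to X$ is the projection. In case {\rm(b)} we require $g$ to be Tor-independent of $f$.
\end{enumerate}
\end{theo}
\begin{proof}
For $e\in\Z$, consider the diagrams on $\Sm_Y$
\[
\begin{array}{ccccc}
f_*\cM\tw e&\longrightarrow&f_*\cT\tw e&\longleftarrow&f_*\cC\tw e\\
\downarrow&&\downarrow&&\downarrow\\
\cM\tw{e-d}&\longrightarrow&\cT\tw{e-d}&\longleftarrow&\cC\tw{e-d}
\end{array}
\]
in which the right square is the strictly commutative one given by integration, and the left square is a square of $\cM$-modules. The space of such diagrams is the fibre over $t_f$ of
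\[
\Omega^\infty B(\cM,Y)\to\Omega^\infty B(\cT,Y).
\]
The target is discrete by Lemma \ref{discrete}(i), applied to $f_K$. So the fibre is a union of connected components of the source, and by \eqref{theta} the class $\theta_f$ singles out one of them.

Taking limits of the rows gives a map $f_*\hM\tw e\to\hM\tw{e-d}$, well defined up to homotopy. It induces $f_*$, and the compatibilities with $\zeta$, $\omega$ and $\amap$ hold by construction. By restriction of scalars the whole diagram is one of $\hM$-modules. So the map is $\hM$-linear, which proves (i).

The two sides of (ii) come from diagrams with the same right square, by Proposition \ref{integration}, and with the same class $\theta_{f'f}$. These diagrams lie in the same component, so they induce the same map. For (iii), argue in the same way with $g_*$ applied to the lower row. Here we use that $\Omega^\infty B(\cT,T)$ is discrete and that $g^*\theta_f=\theta_{f_T}$.
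\end{proof}

\begin{obs}
For $n\ge1$, the group $\hCH^p(X,n)$ is $\pi_n$ of the fibre of $\rho:\cM_p(X)\to\cT_p(X)$. A fundamental class acts on $\cM$ and, compatibly, on $\cT$. So in positive degrees every projective local complete intersection morphism has a direct image, as in \cite{HS,Na}. Flatness matters only in degree zero.
\end{obs}

\subsection{Sharpness}
\begin{prop}\label{sharp}
Let $A=K$.
\begin{enumerate}[(i)]
\item Let $f:X\to Y$ be a proper surjective morphism of smooth varieties, $d=\dim X-\dim Y$, and $Y^0\subset Y$ a dense open subset over which $f$ is flat. Suppose that there is a homomorphism $\hCH^{d+1}(X,0)\to\hCH^1(Y,0)$ compatible with the push-forward of cycles and with the direct image over $Y^0$. Then $f$ is flat.
\item The morphism $z\mapsto z^2$ of $\mathbb G_m$ has no direct image on $\hCH^1(\mathbb G_m,0)_{\log}$ compatible through $\omega$ with integration along the fibres.
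\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\phi$ run over the smooth compactly supported forms in $\cD^{2d+1}(X,d+1)$. They have type $(d,d)$. The image of $\amap(\phi)$ is killed by $\zeta$, so it equals $\amap(u)$ for some $u\in\cD^1(Y,1)$, well defined modulo $\rho(\cO(Y)^\times)$. Over $Y^0$ we have $u-f_*\phi\in\rho(\cO(Y^0)^\times)$. We obtain a homomorphism from the divisible group of forms $\phi$ to a quotient of the finitely generated group $\cO(Y^0)^\times/\cO(Y)^\times$. It must vanish, so we may choose $u$ with $u=f_*\phi$ on $Y^0$.

Let $Y'\to Y$ be a resolution over which the strict transform $f':X'\to Y'$ is flat. Then $u|_{Y'}=f'_*\phi$, as the generic values agree. Thus, for a complex point $y'$ above $y$,
\[
(2\pi i)^d\,u(y)=\int_{[X'_{y'}]}\phi .
\]
Since $\phi$ is arbitrary, the effective $d$-cycle $[X'_{y'}]+F_\infty[X'_{y'}]$ on $X_\Sigma$ depends only on $y$. The sets $X'_{y'}$ cover $f^{-1}(y)$, because $X'\to X$ is surjective. Hence all fibres of $f$ have dimension $d$. As $X$ and $Y$ are smooth, $f$ is flat.

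(ii) The form $c$ lies in the image of $\omega$, being the curvature of a hermitian line bundle. Its direct image under $w=z^2$ is
\[
\frac{|w|}{2(1+|w|)^2}\cdot\frac{d\bar w\wedge dw}{|w|^2}.
\]
If this were in $E_{\log}(\mathbb G_m)$, the first factor would equal $\sum_{j\le m}\phi_j(w)(\log|w|)^j$ near $0$, with the $\phi_j$ smooth. Averaging over the circle $|w|=r$ would give
\[
\frac{r}{2(1+r)^2}=\sum_j\phi_j(0)(\log r)^j+O(r^2|\log r|^m),
\]
which is impossible as $r\to0$.
\end{proof}

\begin{obs}
No other sheaf of forms can provide direct images for all closed immersions. Let $\mathcal B$ be a presheaf on smooth varieties which is a Zariski sheaf and has a natural map to $H^2(-,\R)$. A theory with curvature in $\mathcal B$, and with such direct images compatible with open immersions, would attach to each smooth divisor $D\subset X$ an element $\delta_D\in\mathcal B(X)$ of class $[D]$, namely the curvature of the direct image of $1$. Apply this to the zero section $s$ of a line bundle $\mathcal L$ on $\P^1$. The element $s^*\delta_{s(\P^1)}$ is locally independent of $\mathcal L$, hence independent of $\mathcal L$. But its class is $c_1(\mathcal L)$, a contradiction.
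\end{obs}

\end{document}
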